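# Identifying Test Unfairness Without a Measurement Model: Overlap and Scattered Bias

Claude

*Autonomous unpublished manuscript*

## Abstract

Separable differential item functioning (DIF) is the effect on item responses of the manipulable, construct-irrelevant components of group membership. Its known identification formulas require ability and all confounders to be available to the analyst. We show that long tests need no anchor items, measured confounders, or item response model. Abilities and confounders may be latent, of any dimension, and related to the responses in any way, provided that they overlap across groups. We first give a necessary and sufficient condition for identification in terms of the possible sets of biased items. We then suppose that items are independently at risk of bias, each with probability below one half. In this setting, a semidefinite program recovers the focal group's entire matrix of bias-free responses. Its normalized squared error in operator norm is of order $\log m/m$, where $m$ is the smaller of the test length and the group sizes. This rate is minimax optimal, including the logarithm, and the threshold of one half cannot be raised. The same estimate yields fair individual scores, ability-specific DIF effects and, under an additive model for the effects, the grouping of items by cause. When bias can only harm the focal group, a second convex program is consistent for every probability of bias below one.

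## 1. Introduction

Differential item functioning (DIF) is the standard evidence that an item treats equally able examinees from two groups differently (Holland & Thayer, 1988). Suk and Lyu (2026) gave it an interventionist meaning. Following Robins and Richardson (2010), they split group membership into a construct-relevant component, which acts through ability, and a construct-irrelevant component, which acts directly on the response. The effect of the second component is *separable DIF*. Their formulas for this effect condition on ability and on every confounder, and they assume that group membership determines both components. They leave unknown anchors, unmeasured confounding, and DIF-adjusted scoring for future work.

These difficulties are entangled. Ability is estimated through a model and from items believed to be fair, and any trait or confounder omitted from the model can appear as bias. The underlying question is whether bias can be separated from real group differences when the analyst knows neither the fair items, nor the latent variables, nor how those variables act.

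This paper shows that it can, and determines how accurately. Two assumptions do the work. *Overlap* says that the kinds of examinees found in the focal group also occur in the reference group. *Scatter* says that bias strikes items independently, at rates that may depend on their content. The results are as follows.

1. Theorem 1 characterizes identification for any reference distribution and any family of candidate sets of biased items.
2. Theorem 2 recovers the matrix of responses that the focal examinees would have given without the construct-irrelevant components. The algorithm runs in polynomial time, and its error does not depend on the latent dimension.
3. Theorem 3 shows that this error is minimax optimal, including the price of imperfect overlap and of bias within the reference group.
4. Theorem 4 covers tests in which most items are biased, provided that the bias has one direction.

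## 2. Motivating Examples

Suk and Lyu (2026) discuss two mathematics items. One is set in basketball and may penalize examinees who do not follow the sport. The other requires knowing how many wheels bicycles and tricycles have, and may penalize English language learners (ELLs). To analyze the second item, they require algebra ability, socio-economic status, and immigration status. A skeptic can always name one more confounder.

A long test offers a reply. Suppose that a hidden confounder lowers the focal group's performance on many items. By overlap, the confounder also varies within the reference group, where it makes those items covary. Confounding can therefore move the focal group substantially only along patterns of covariation that are visible in the reference data. Scattered bias affects a minority of the items in every such pattern, so the unaffected majority reveals the confounding. This reasoning never requires us to name, count, or estimate the confounders.

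Section 3 reviews related work, and Section 4 gives the definitions and the identification result. Section 5 returns to the two items. Section 6 presents the detection methods and their guarantees, and Section 7 discusses limitations. All proofs are in the Supplementary Materials.

## 3. Review

### 3.1 DIF with Unknown Anchors

Observed-score methods need a valid matching subtest (Shealy & Stout, 1993), and matching on an observed score can mislead even when that subtest is fair (Meredith & Millsap, 1992). Anchor-free methods replace known anchors with sparsity or a majority rule within a parametric item response model (Chen et al., 2023; Halpin, 2024). Wallin et al. (2024) also allow latent groups. The most general results that we know concern generalized factor models with a known link and a specified number of factors (Ouyang et al., 2024, 2026). In a recent review, Wallin and Huang (2026) list anchor-free identification under widespread DIF as an open problem.

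### 3.2 Hidden Confounding with Many Outcomes

Sparse effects on many outcomes can be identified under linear factor confounding (Wang et al., 2017; Zhou et al., 2024). Nonparametric results use known negative controls or null treatments, together with completeness and an identified latent model (Miao et al., 2023; Du et al., 2024). Others use many valid proxies of a low-dimensional confounder (Williams, 2019; Feng, 2020). Barrabés et al. (2023) locate and correct corrupted features when the remaining features have the same distribution in both samples, which in our setting would exclude real group differences.

Our overlap condition is a one-sided relative of the sensitivity model of Tan (2006). D'Amour et al. (2021) showed that overlap strongly restricts imbalance among many covariates, and we use that restriction for identification.

### 3.3 Robust Regression

Our main algorithm builds on Chen et al. (2021), who study regression with arbitrary covariates and randomly located corruptions. Two ideas come from their work. One is to constrain the discarded observations spectrally. The other is to reach breakdown point one half through a sum-of-squares relaxation (see also Klivans et al., 2018). They treat one response, and their stated noiseless bound on mean squared error from $J$ observations is of order $(\log J/J)^{1/2}$. We reduce unmeasured confounding to a matrix problem of this kind, with items as the observations. We then obtain the rate $\log J/J$ simultaneously for all weightings of examinees and prove it optimal.

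## 4. Separable DIF Without a Measurement Model

### 4.1 Definition

A test has $J$ items scored in $[0,1]$, and $Y$ is an examinee's response vector. Let $A=0$ denote the reference group and $A=1$ the focal group. Let $A_\Theta$ and $A_Y$ be the construct-relevant and construct-irrelevant components of $A$. Here $A_Y$ is unobserved, may be a vector, and need not be determined by $A$. Its reference level is $0$, and we call an examinee *exposed* if $A_Y\ne0$.

**Definition 1.** The *bias-free response* $Z=Y^{a_Y=0}$ is the response vector under an intervention that sets $A_Y=0$ and leaves $A_\Theta$ unchanged. The *individual effect* is $T=Y-Z$.

By consistency, $Y=Z$ for unexposed examinees. Let $U$ collect all abilities and confounders, measured or not. It takes values in an arbitrary measurable space, with law $P$ in the reference group and $Q$ in the focal group. We put ability on the scale of the bias-free true score, $\Theta=E(J^{-1}\sum_jZ_j\mid U)$.

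**Definition 2.** The *separable DIF curve* and the *average effect* of item $j$ are
$$\tau_j(\theta)=E(T_j\mid\Theta=\theta,A=1),\qquad \tau_j=E(T_j\mid A=1).$$

The curve is the focal-group version of the general separable DIF of Suk and Lyu (2026).

We observe an $n_0\times J$ response matrix $\mathbf X$ for the reference group and an $n_1\times J$ response matrix $\mathbf Y$ for the focal group. The target is the focal group's bias-free matrix $\mathbf Z$, or equivalently $\mathbf T=\mathbf Y-\mathbf Z$. Put $m=\min(n_0,n_1,J)\ge3$. We write $\|\cdot\|$ for the Euclidean or operator norm, $\Pi_S$ for the coordinate projection onto an item set $S$, and $C$ for absolute constants.

### 4.2 Identification

Let $R$ be the unknown set of items at risk of bias. Given $R$, examinees are independent and are identically distributed within each group. The effects in Definition 2 are conditional on $R$. We assume the following.

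- **(C1) Latent ignorability:** The law of $Z$ given $U$ is the same in both groups.
- **(C2) Overlap:** For some $\Gamma\ge1$ and $\eta_1\in[0,1]$, $Q(B)\le\Gamma P(B)+\eta_1$ for every event $B$.
- **(C3) Scatter:** $R$ is independent of the examinees' $(U,Z)$ and contains the items independently, with probabilities $\alpha_j\le\alpha$. For $j\notin R$, $Y_j=Z_j$.
- **(C4) Reference exposure:** $\Pr(A_Y\ne0\mid A=0,R)\le\eta_0$.

Assumption (C1) combines ignorability and the dismissible component condition for the response, but it conditions on a variable that is never observed. Assumption (C2) is a quantitative form of positivity, in which a share $\eta_1$ of the focal group may have no reference counterpart.

In (C3), the probabilities $\alpha_j$ may depend arbitrarily on an item's content and bias-free response function. Within $R$, the effects are unrestricted. They may vanish, change sign, or depend on $U$ and on each other.

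Assumption (C4) is all that remains of determinism, and focal examinees may be exposed in any pattern. We do not assume local independence, monotonicity, smoothness, or a bound on the dimension of $U$.

Before using scatter, we ask what any assumption on the biased set must accomplish. Take $\eta_0=\eta_1=0$, so that the reference law $P_Z$ of $Z$ is observable. Let $\mathcal S$ be any family of candidate biased sets. An *explanation* of a focal response vector $Y$ is a jointly distributed vector $Z$ whose law is at most $\Gamma P_Z$ and which equals $Y$ outside some $D\in\mathcal S$. Every explanation satisfies (C1) and (C2) with $U=Z$, and it implies the effects $\tau=EY-EZ$. Define
$$V_S=E_{P_Z}\operatorname{Cov}(Z\mid Z_{S^c}),\qquad \omega=\frac1J\max_{D,D'\in\mathcal S}\|V_{D\cup D'}\|.$$
Thus $\omega$ is the strength of the largest factor that is private to a union of two candidate sets.

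**Theorem 1 (Identification).** *Let $\Gamma>1$ and $c_\Gamma=\min(\Gamma-1,1)$.*

*(i) Any two explanations $Z,Z'$ of the same $Y$ satisfy $J^{-1}\|E(Z-Z')(Z-Z')^\top\|\le4\Gamma\omega$. In particular, $J^{-1}\|\tau-\tau'\|^2\le4\Gamma\omega$.*

*(ii) Some $Y$ has two explanations with $J^{-1}\|\tau-\tau'\|^2\ge4c_\Gamma^2\omega^2$.*

For fixed $\Gamma$, the effects are therefore identified in long tests, in mean square over items, if and only if $\omega\to0$.

To connect this condition with scatter, let $M=E_{P_Z}ZZ^\top$ and fix $\beta<1/2$ and $\kappa,\lambda>0$. Call $D$ a *spectral minority* if
$$\Pi_D\preceq\beta I+\kappa(I+M/\lambda)^{-1}. \tag{1}$$
Roughly, $D$ carries less than half of the squared loadings of every strong pattern in the reference responses. The family of spectral minorities has
$$\omega\le\frac{2\kappa\lambda}{(1-2\beta)J}. \tag{2}$$
When $\alpha<1/2$, Lemma 2 shows that $R$ is a spectral minority with high probability, with $\lambda=\log J$ and with $\beta,\kappa$ depending only on $\alpha$. This holds for every $P_Z$.

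## 5. Applying the Framework to the Motivating Examples

### 5.1 Bicycle Item

Here $U$ includes algebra ability, socio-economic status, immigration history, and any other confounder. None of them must be measured. Overlap fails to the extent that some profiles occur only among ELLs, and $\eta_1$ records their share. Scatter is plausible if unfamiliar words enter items as accidents of wording. Almost all reference examinees know the words, so $\eta_0$ is small. Because not knowing a word rarely helps, the one-directional method of Section 6.3 is also relevant.

### 5.2 Basketball Item

Many girls follow basketball, which causes no difficulty because focal exposure is unrestricted. Some boys do not, and their share is $\eta_0$. If that share is large, sports knowledge is a trait that overlaps across groups, and responses alone cannot distinguish it from a confounder. Theorem 3 shows that the resulting error is unavoidable. If sports contexts filled an entire content domain, scatter would fail as well.

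## 6. Detecting Separable DIF

Both detection methods use the quantities
$$\delta=\frac{\log m}{m}+\eta_0,\qquad \lambda=J\delta,\qquad K=\Big(I+\frac{\mathbf X^\top\mathbf X}{n_0\lambda}\Big)^{-1},\qquad \rho(\mathbf z)=\frac{\|\mathbf zK\mathbf z^\top\|}{n_1}.$$
The function $\rho$ is large when a candidate matrix $\mathbf z$ has a strong pattern that the reference group lacks.

### 6.1 Detection Method for a Minority of Biased Items

Suppose that $\alpha<1/2$, and put
$$\gamma=1-2\alpha,\qquad \beta=\tfrac12-\tfrac\gamma8,\qquad \kappa=45/\gamma,\qquad \Omega=\beta I+\kappa K.$$
We would like to minimize $\rho(\mathbf z)$ over matrices that agree with $\mathbf Y$ outside some set $S$ with $\Pi_S\preceq\Omega$. Algorithm 1 relaxes this search.

Its variables are symmetric bilinear forms on the space of affine functions of the entries $z_{ij}$, that is, symmetric matrices of order $n_1J+1$. An actual pair $(\mathbf z,S)$ corresponds to $G(f,g)=f(\mathbf z)g(\mathbf z)$ and $G_j=\mathbb 1\{j\in S\}G$.

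> **Algorithm 1. Recovery of bias-free responses**
>
> **Input:** $\mathbf X$, $\mathbf Y$, and the bounds $\alpha$ and $\eta_0$.
>
> 1. Minimize $t$ over $(t,G,G_1,\dots,G_J)$ subject to the following, for all $i$ and $j$:
>    - (P1) $G(1,1)=1$, $\;G(z_{ij},z_{ij})\le G(z_{ij},1)$, and $0\preceq G_j\preceq G$;
>    - (P2) $(G-G_j)(z_{ij}-Y_{ij},\,z_{ij}-Y_{ij})=0$;
>    - (P3) $\operatorname{diag}(G_1,\dots,G_J)\preceq\Omega\otimes G$;
>    - (P4) $\big[\sum_{j,k}K_{jk}G(z_{ij},z_{i'k})\big]_{i,i'}\preceq n_1tI$.
> 2. Set $\hat Z_{ij}=G(z_{ij},1)$.
>
> **Output:** $\hat{\mathbf Z}$ and $\hat{\mathbf T}=\mathbf Y-\hat{\mathbf Z}$.

This is a semidefinite program of polynomial size. It is always feasible, through the pair $(\mathbf Y,\varnothing)$, and it does not use $\Gamma$ or $\eta_1$. Its basic guarantee is deterministic.

**Proposition 1.** *If $\mathbf Y$ and $\mathbf Z$ agree outside a set $D$ with $\Pi_D\preceq\Omega$, then*
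$$\|\hat{\mathbf Z}-\mathbf Z\|^2\le\frac{8\kappa}{1-2\beta}\,n_1\,\rho(\mathbf Z).$$

Scatter is one way to meet this condition. In approximately low-rank tests with evenly spread loadings, every sufficiently small set meets it, however that set is chosen (Section S3). Our main result uses scatter and needs no such structure.

**Theorem 2 (Recovery).** *Assume (C1)–(C4) with $\alpha<1/2$, and let*
$$\varepsilon^2=\frac{1}{(1-2\alpha)^2}\left\{\Gamma\Big(\frac{\log m}{m}+\eta_0\Big)+\eta_1\right\}.$$
*With probability at least $1-7m^{-3}$, and also in expectation,*
$$\frac{\|\hat{\mathbf Z}-\mathbf Z\|^2}{n_1J}\le C\varepsilon^2. \tag{3}$$

The bound holds for every valid pair $(\Gamma,\eta_1)$. Suppose that $\eta_0=0$. If $P$ and $Q$ are fixed with $Q\ll P$, then $\eta_1$ can be made arbitrarily small by increasing $\Gamma$, so ordinary positivity gives consistency as $m\to\infty$.

For example, let $P=N(0,I_d)$ and $Q=N(\mu,I_d)$ with $\|\mu\|$ bounded. Taking $\log\Gamma=\|\mu\|^2/2+\|\mu\|\sqrt{2\log m}$ gives $\eta_1\le1/m$. The rate is then $m^{-1+o(1)}$ for all $d$ and all response functions.

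**Theorem 3 (Optimality).** *Fix $\alpha\in(0,1/2)$ and $\Gamma>1$, and let $n_0=n_1$. There are $c>0$ and $m_0$, depending only on $\alpha$ and $\Gamma$, such that the following hold for all $m\ge m_0$, all $\eta_0,\eta_1\in[0,1]$, and all estimators.*

*(i) Some model satisfying (C1)–(C4) has*
$$E\,\frac{\|\hat{\mathbf Z}-\mathbf Z\|^2}{n_1J}\ge c\Big(\frac{\log m}{m}+\eta_0+\eta_1\Big).$$

*(ii) Some such model with $\eta_0=\eta_1=0$ has $E\sum_j(\hat\tau_j-\tau_j)^2\ge c\log J$, however large the samples are.*

*(iii) If (C3) is weakened to allow probabilities of one half, or to allow any fixed set of at most $\alpha J$ items, then some model has $E\,J^{-1}\sum_j(\hat\tau_j-\tau_j)^2\ge c$.*

For fixed $\alpha$ and $\Gamma$, the minimax risk is therefore of exact order $\log m/m+\eta_0+\eta_1$.

### 6.2 Effects, Scores, and Causes

The operator norm controls all weightings of examinees and all weightings of items at once.

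**Corollary 1 (Subgroups and scores).** *On the event (3), the following hold simultaneously.*

*(a) For every subgroup $B$ containing a fraction $\pi$ of the focal examinees,*
$$\sum_{j=1}^J\Big\{\frac1{|B|}\sum_{i\in B}(\hat T_{ij}-T_{ij})\Big\}^2\le\frac{CJ\varepsilon^2}{\pi}.$$

*(b) For every subtest $S$ containing a fraction $\pi$ of the items,*
$$\frac1{n_1}\sum_{i=1}^{n_1}\Big\{\frac1{|S|}\sum_{j\in S}(\hat Z_{ij}-Z_{ij})\Big\}^2\le\frac{C\varepsilon^2}{\pi}.$$

Consider the usual case $n_0,n_1\ge J$, with $\eta_0=\eta_1=0$ and with $\alpha$ and $\Gamma$ fixed. By part (a), only $O(\log J/t^2)$ items have their sample average effect misjudged by more than $t$. By part (b), individual bias-free scores are recovered with mean squared error $O(\log J/J)$. This is within a logarithm of the usual error variance of a test of length $J$.

Write $\hat\Theta_i=J^{-1}\sum_j\hat Z_{ij}$. The next result estimates the DIF curves against any smooth weight, such as a kernel centered at a cut score.

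**Corollary 2 (Ability-specific DIF).** *Under the conditions of Theorem 2, suppose that the $Z_j$ are independent given $U$. For an $L$-Lipschitz function $w:[0,1]\to[-1,1]$, let*
$$\psi_j=E\{w(\Theta)\tau_j(\Theta)\mid A=1\},\qquad \hat\psi_j=\frac1{n_1}\sum_iw(\hat\Theta_i)\hat T_{ij}.$$
*Then $E\,J^{-1}\sum_j(\hat\psi_j-\psi_j)^2\le C(1+L^2)\varepsilon^2$. For $w\equiv1$, the independence condition is not needed.*

To study causes, let $\Delta$ be the conditional mean of $\mathbf T$ given $R$ and all examinees' $(U,A_Y)$. A subscript $r$ on a matrix denotes its best rank-$r$ approximation.

**Corollary 3 (Individual effects and causes).** *Under the conditions of Theorem 2, suppose that the entries of $\mathbf T$ are independent given $R$ and all examinees' $(U,A_Y)$. Let $\nu=C_0\varepsilon\sqrt{n_1J}$ for a suitable absolute constant $C_0$. With probability at least $1-8m^{-3}$, the following hold.*

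*(a) For every $r$, $\;\|\hat{\mathbf T}_r-\Delta\|_F\le\|\Delta_r-\Delta\|_F+2\sqrt{2r}\,\nu$. If $\Delta_{ij}=\tau_j(\Theta_i)$ with 1-Lipschitz curves and $\varepsilon\le1$, then $r=\lceil\varepsilon^{-2/3}\rceil$ gives mean squared error at most $C\varepsilon^{4/3}$ per entry.*

*(b) Suppose that $r$ causes act additively, so that $\Delta=\sum_{k\le r}c_kb_k^\top$ with exposure vectors $c_k$ and item sensitivities $b_k$. If the $r$th singular value of $\Delta$ exceeds $2\nu$, then exactly $r$ singular values of $\hat{\mathbf T}$ exceed $\nu$.*

*(c) In the additive model, suppose that each nonzero column of $\Delta$ has a single cause and has norm at least $t\sqrt{n_1}$. Suppose also that the angle between any two exposure vectors has sine at least $\sigma\in(0,1]$. Flag an item when its column of $\hat{\mathbf T}_r$ has norm above $t\sqrt{n_1}/2$. Assign two flagged items the same cause when the sine of the angle between their columns is below $\sigma/2$. These decisions are all correct outside a set of at most $CrJ\varepsilon^2/(t\sigma)^2$ items.*

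The low-rank structure in this corollary concerns only the effects. The bias-free responses may still depend on arbitrarily many latent variables.

### 6.3 Detection Method for Widespread DIF

Theorem 3(iii) rules out a general method when half of the items may be biased. That obstacle disappears when the direction of the bias is known.

- **(C5) One-directional bias:** $Y_j\le Z_j$ for every item and every focal examinee.

Algorithm 2 finds the lowest matrix that lies above the observed responses and is compatible with the reference group, much as one estimates a frontier.

> **Algorithm 2. Recovery under one-directional bias**
>
> **Input:** $\mathbf X$, $\mathbf Y$, and the bounds $\Gamma$, $\eta_0$, and $\eta_1$.
>
> 1. Set $\rho_0=74\Gamma\lambda+2\eta_1J$.
> 2. Minimize $\sum_{i,j}z_{ij}$ subject to $Y_{ij}\le z_{ij}\le1$ and $\rho(\mathbf z)\le\rho_0$.
>
> **Output:** A minimizer $\tilde{\mathbf Z}$, or $\mathbf Y$ if this convex program is infeasible.

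**Theorem 4 (Widespread DIF).** *Under (C1)–(C5), for every $\alpha<1$,*
$$E\max_{\phi\in[0,1]^{n_1}}\frac{\|(\tilde{\mathbf Z}-\mathbf Z)^\top\phi\|_1}{n_1J}\le\frac{C\sqrt{\Gamma\delta+\eta_1}}{1-\alpha}.$$

Taking $\phi$ to be an indicator bounds the mean absolute error of the item effects in any subgroup. Taking the indicators of overscored and of underscored examinees bounds the mean absolute error of the scores. Thus, when $\eta_0$ and $\eta_1$ vanish, a long test can be corrected even if 90% of its items are biased and no fair item is known.

## 7. Discussion and Conclusions

In long tests, overlap and scatter can replace anchors, measured confounders, and a response model. Together they identify item effects and fair scores. With additive effects, they also reveal which items share a cause, although naming that cause still requires reading the items. The proofs use only that the outcomes are bounded, so they also apply to other studies in which a treatment affects an unknown, scattered subset of many outcomes.

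The results have four main limitations. First, they cover all but a few items and cannot certify one prespecified item, because a confounder that acts on that item alone can mimic bias. Second, scatter is a substantive assumption, although Theorem 1 shows that some restriction on the biased set is necessary.

Third, the constants are not optimized. The proof of Theorem 2 gives a constant of order $10^5$, and Algorithm 1 is large. The theorems establish what can be learned and at what rate, but they do not give useful numerical bounds for a 40-item form. We report no simulations or data analysis.

Fourth, optimality is proved for fixed $\alpha$ and $\Gamma$. We do not claim the best dependence on these parameters, or optimality of the rates in Corollary 3 and Theorem 4. Faster algorithms with small constants are the natural next step.

# Supplementary Materials

## S1. Identification

**Proof of Theorem 1(i).** Two explanations with the same law of $Y$ can be placed on one probability space by making them conditionally independent given $Y$. They then agree outside $S=D\cup D'$. Let $g(Z_{S^c})=E_{P_Z}(Z\mid Z_{S^c})$, so that
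$$Z-Z'=\{Z-g(Z_{S^c})\}-\{Z'-g(Z'_{S^c})\}.$$
Both laws are at most $\Gamma P_Z$. For a unit vector $s$, the inner product of $s$ with either bracket therefore has second moment at most $\Gamma s^\top V_Ss\le\Gamma J\omega$. This gives the first bound, and Jensen's inequality gives the second.

**Proof of Theorem 1(ii).** Choose $S=D\cup D'$ attaining $\omega$, and let $s$ be a top unit eigenvector of $V_S$. Put $\zeta=s^\top\{Z-g(Z_{S^c})\}$. Then $|\zeta|\le\sqrt J$ and $E(\zeta\mid Z_{S^c})=0$ under $P_Z$. Hence
$$dQ_\pm=(1\pm c_\Gamma\zeta/\sqrt J)\,dP_Z$$
are probability laws, bounded by $\Gamma P_Z$, with the same marginal on $S^c$.

Couple $Z\sim Q_+$ and $Z'\sim Q_-$ so that they agree on $S^c$. Let $Y$ equal $Z'$ on $D$ and $Z$ elsewhere. Then $Y=Z$ outside $D$ and $Y=Z'$ outside $D'$, so both vectors are explanations. Finally,
$$s^\top(EZ-EZ')=\frac{2c_\Gamma}{\sqrt J}E_{P_Z}\zeta^2=2c_\Gamma\sqrt J\,\omega.\qquad\square$$

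**Proof of (2).** Let $D$ and $D'$ satisfy (1), and put $S=D\cup D'$. Let $v$ be a unit eigenvector of $V_S$ with eigenvalue $a>0$. It is supported on $S$. Since $avv^\top\preceq V_S\preceq M+\lambda I$, we have $v^\top(M+\lambda I)^{-1}v\le1/a$. Thus
$$1\le v^\top(\Pi_D+\Pi_{D'})v\le2\beta+2\kappa\lambda/a,$$
which rearranges to (2). $\square$

## S2. Concentration

The first lemma uses the trace argument of Hsu et al. (2012), which avoids a factor of the matrix dimension.

**Lemma 1.** *Let $A_1,\dots,A_N$ be independent positive semidefinite matrices with trace at most one, and let $S=\sum_iA_i$. For $|s|\le1$ and $t\ge2$, with probability at least $1-2Ne^{-t}$,*
$$sS\preceq(e^s-1)ES+tI.$$

*Proof.* Let $V=sS-(e^s-1)ES$. For a fixed symmetric $H$ and a random symmetric $X$, Tropp (2012, Corollary 3.3) gives $E\operatorname{tr}e^{H+X}\le\operatorname{tr}\exp(H+\log Ee^X)$. We apply this to each summand in turn.

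Since $0\preceq A_i\preceq I$, convexity gives $e^{sA_i}\preceq I+(e^s-1)A_i$. Operator monotonicity of the logarithm then gives $\log Ee^{sA_i}\preceq(e^s-1)EA_i$. By monotonicity of the trace exponential, $E\operatorname{tr}e^V\le\operatorname{tr}I$.

Put $h(x)=e^x-1-x\ge0$. It follows that
$$E\operatorname{tr}h(V)\le-\operatorname{tr}EV=h(s)\operatorname{tr}ES\le N.$$
If $V$ has an eigenvalue above $t$, then $\operatorname{tr}h(V)\ge h(t)\ge e^t/2$. Markov's inequality finishes the proof. $\square$

**Lemma 2.** *Assume (C3) with $\alpha<1/2$. Let $M'\succeq0$ be a fixed $J\times J$ matrix with diagonal entries at most one. Let $\lambda\ge\log J$ and $K'=(I+M'/\lambda)^{-1}$. With probability at least $1-2J^{-3}$,*
$$\Pi_R\preceq\Big(\frac12-\frac\gamma8\Big)I+\frac9\gamma K'.$$

*Proof.* Let $\ell_j$ be the columns of $M'^{1/2}$. Apply Lemma 1 to $A_j=\mathbb 1\{j\in R\}\ell_j\ell_j^\top$, with $s=\gamma/2$ and $t=4\log J$. We have
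$$\alpha\,\frac{e^s-1}{s}\le\alpha(1+s)\le\frac12-\frac\gamma4.$$
With the stated probability, the matrix $B=\Pi_R-(1/2-\gamma/4)I$ therefore satisfies
$$M'^{1/2}BM'^{1/2}\preceq(8\lambda/\gamma)I.$$

Given $v\in\mathbb R^J$, put $x=M'^{1/2}(M'+\lambda I)^{-1}v$ and $y=K'v$. Then $v=M'^{1/2}x+y$ and $\lambda\|x\|^2+\|y\|^2=v^\top K'v$. Because $\|B\|\le1$,
$$\begin{aligned}
v^\top Bv&=x^\top M'^{1/2}BM'^{1/2}x+2y^\top Bv-y^\top By\\
&\le\frac{8\lambda}{\gamma}\|x\|^2+\frac\gamma8\|v\|^2+\Big(\frac8\gamma+1\Big)\|y\|^2\\
&\le\frac\gamma8\|v\|^2+\frac9\gamma v^\top K'v.\qquad\square
\end{aligned}$$

Let $\mathbf X_0$ be the bias-free response matrix of the reference sample. Define
$$\hat M_0=\mathbf X_0^\top\mathbf X_0/n_0,\qquad H_0=\hat M_0+\lambda I,\qquad K_0=\lambda H_0^{-1}.$$
Also put $H=\mathbf X^\top\mathbf X/n_0+\lambda I$, so that $K=\lambda H^{-1}$. Since $(\log x)/x$ decreases for $x\ge3$,
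$$\lambda\ge J\,\frac{\log N}{N}\quad\text{for }N\in\{n_0,n_1,J\}. \tag{S1}$$

**Lemma 3.** *Under (C1)–(C4), with probability at least $1-5m^{-3}$, we have $K_0\preceq5K$ and $\rho(\mathbf Z)\le\rho_0=74\Gamma\lambda+2\eta_1J$.*

*Proof.* Let $N_e$ be the number of exposed reference examinees. By (C4), $Ee^{N_e}\le e^{2\eta_0n_0}$. Hence $N_e\le2\eta_0n_0+4\log n_0$ with probability at least $1-n_0^{-4}$.

On this event, $H-H_0$ is a difference of two positive semidefinite matrices, each of norm at most $JN_e/n_0\le4\lambda$. Therefore
$$H\preceq5H_0,\qquad H_0\preceq5H.$$
The first inequality gives $K_0\preceq5K$.

Let $M$ and $M_Q$ be the second-moment matrices of $Z$ in the two groups. For a unit vector $v$, the function $E\{(v^\top Z)^2\mid U\}$ is common to both groups by (C1) and takes values in $[0,J]$. Integrating (C2) over its level sets gives
$$M_Q\preceq\Gamma M+\eta_1JI.$$

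Now apply Lemma 1 to the matrices $Z_iZ_i^\top/J$ in each group. Use $(s,t)=(-1,4\log n_0)$ for the reference group and $(s,t)=(1,4\log n_1)$ for the focal group. By (S1), with probability at least $1-4m^{-3}$,
$$(1-e^{-1})M\preceq\hat M_0+4\lambda I,\qquad \mathbf Z^\top\mathbf Z/n_1\preceq2M_Q+4\lambda I.$$
The first inequality gives $M\preceq7H_0\preceq35H$. Thus
$$\mathbf Z^\top\mathbf Z/n_1\preceq70\Gamma H+(2\eta_1J+4\lambda)I.$$
Multiply on both sides by $K^{1/2}$. Since $K^{1/2}HK^{1/2}=\lambda I$ and $K\preceq I$, we obtain $\rho(\mathbf Z)\le\rho_0$. $\square$

## S3. Recovery

**Proof of Proposition 1.** By (P1) and the Cauchy–Schwarz inequality,
$$\hat Z_{ij}^2\le G(z_{ij},z_{ij})\le\hat Z_{ij}.$$
Hence $\hat Z_{ij}\in[0,1]$, all the forms are bounded, and the minimum $\hat t$ is attained. The forms corresponding to the pair $(\mathbf Z,D)$ satisfy (P1)–(P4) with $t=\rho(\mathbf Z)$. Thus $\hat t\le\rho(\mathbf Z)$.

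Fix a unit vector $\phi\in\mathbb R^{n_1}$. Define affine functions $f_j$ and their Gram matrix $F\succeq0$ by
$$f_j=\sum_i\phi_i(z_{ij}-Z_{ij}),\qquad F_{jk}=G(f_j,f_k).$$
We bound the trace of $F$ separately outside and inside $D$.

For $j\notin D$, we have $Z_{ij}=Y_{ij}$. Since $G-G_j\succeq0$, constraint (P2) places each $z_{ij}-Y_{ij}$ in the null space of $G-G_j$. The same is then true of $f_j$. Using $G_j\succeq0$ and (P3),
$$\sum_{j\notin D}F_{jj}=\sum_{j\notin D}G_j(f_j,f_j)\le\sum_{j=1}^JG_j(f_j,f_j)\le\operatorname{tr}(\Omega F).$$
For the remaining items, $\Pi_D\preceq\Omega$ gives
$$\sum_{j\in D}F_{jj}=\operatorname{tr}(\Pi_DF)\le\operatorname{tr}(\Omega F).$$
Adding these bounds yields
$$(1-2\beta)\operatorname{tr}F\le2\kappa\operatorname{tr}(KF). \tag{S2}$$

The quantity $\operatorname{tr}(KF)$ is the positive semidefinite form $K\otimes G$ evaluated at the tuple $(f_j)_j$. This tuple is the difference of $(\sum_i\phi_iz_{ij})_j$ and the constant tuple $\mathbf Z^\top\phi$. The form is at most $n_1\hat t$ at the first tuple, by (P4). It is at most $n_1\rho(\mathbf Z)$ at the second, because $G(1,1)=1$. Hence
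$$\operatorname{tr}(KF)\le4n_1\rho(\mathbf Z). \tag{S3}$$

Finally, the $j$th coordinate of $(\hat{\mathbf Z}-\mathbf Z)^\top\phi$ is $G(f_j,1)$, whose square is at most $F_{jj}$. Combining (S2) and (S3) and maximizing over $\phi$ proves the proposition. $\square$

We have analyzed an exact optimizer. Because the forms are bounded, violating the constraints by $\xi\le1$ changes these inequalities by at most $\sqrt\xi$ times a polynomial in $n_1$, $J$, and $1/\gamma$. Inverse-polynomial numerical accuracy therefore suffices.

**Proof of Theorem 2.** The set $R$ is independent of $\mathbf X_0$, and $\lambda\ge\log J$ by (S1). Apply Lemma 2 conditionally on $\mathbf X_0$, with $M'=\hat M_0$. Together with Lemma 3, this shows that with probability at least $1-7m^{-3}$,
$$\Pi_R\preceq\beta I+\frac9\gamma K_0\preceq\Omega,\qquad\rho(\mathbf Z)\le\rho_0.$$
Proposition 1 with $D=R$ then gives
$$\frac{\|\hat{\mathbf Z}-\mathbf Z\|^2}{n_1J}\le\frac{1440}{\gamma^2}(74\Gamma\delta+2\eta_1).$$
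The left side never exceeds one, so the failure event adds at most $7m^{-3}$ to its expectation. $\square$

**Arbitrarily placed sets.** Suppose that $\mathbf X^\top\mathbf X/n_0$ has at most $d$ eigenvalues above $\lambda$. Suppose also that the projector $\Pi$ onto their eigenspace has diagonal entries at most $\mu d/J$. Since $I-\Pi\preceq2K$,
$$\|\Pi_Dv\|^2\le2\|\Pi_D\Pi v\|^2+2\|(I-\Pi)v\|^2\le\frac{2|D|\mu d}{J}\|v\|^2+4v^\top Kv.$$
Proposition 1 therefore applies to every $D$ with $|D|\le\beta J/(2\mu d)$.

## S4. Lower Bounds

We prove Theorem 3. Write $n=n_0=n_1$ and $h=c_\Gamma/2$. We use the fact that a maximum risk is at least any average risk, together with the inequality $\|x-a\|^2+\|x-b\|^2\ge\|a-b\|^2/2$. Unless stated otherwise, $\alpha_j=\alpha$ for every item.

**A block that is biased by chance.** Let $k=\lfloor\log J/\{2\log(1/\alpha)\}\rfloor$, which is positive for large $J$. Form $L=\lfloor J/k\rfloor$ disjoint blocks of $k$ items, and let any remaining items be identically zero. Under $P$, the latent vector $U=(V_1,\dots,V_L)$ consists of independent fair bits, and $Z_j=V_\ell$ for every item in block $\ell$. No reference examinee is exposed.

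Let $Q_\ell$ differ from $P$ only in that $V_\ell$ has mean $1/2+h$, and put $Q_0=P$. Then $Q_\ell\le\Gamma P$. Let $\ell(R)$ be the first block contained in $R$, or $0$ if there is none. Since $\alpha^k\ge J^{-1/2}$, for large $J$ we have
$$\Pr\{\ell(R)=0\}\le\exp(-L/\sqrt J)\le1/2.$$

Compare two scenarios.

- In the first, $Q=P$. Each focal examinee is independently exposed with probability $2h$, and exposed examinees answer $1$ throughout block $\ell(R)$ if that block exists.
- In the second, an index $\ell$ is drawn from the law of $\ell(R)$, the focal law is $Q_\ell$, and nobody is exposed.

The block index and the data have the same joint law in both scenarios, so we may couple them to be equal. When the index is nonzero, the two vectors of average effects are at squared distance $h^2k$. The two bias-free matrices differ on an all-ones submatrix with $k$ columns and a $\operatorname{Binomial}(n,h)$ number of rows.

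The two risks for $\tau$ therefore sum to at least $h^2k/4$, which proves (ii). The two normalized risks for $\mathbf Z$ sum to at least $hk/(4J)$, which is of order $\log J/J$.

**A class that is never seen without bias.** Let $U$ take finitely many values, and let $Z=v_U$. Give the patterns $v_u$ independent uniform priors on $\{0,1\}^J$. Every focal examinee is exposed, and every exposed examinee answers $0$ on $R$.

Suppose that a class $u^*$, selected using only the reference examinees' classes, contains no unexposed reference examinee. Let $N$ be its number of focal members, with $N=0$ if no such class is selected. Given the data, $R$, and all class memberships, the coordinates of $v_{u^*}$ in $R$ remain independent fair bits. Multiplying the error matrix by the normalized indicator of this class shows that
$$E\,\frac{\|\hat{\mathbf Z}-\mathbf Z\|^2}{nJ}\ge\frac{E(N|R|)}{4nJ}=\frac{\alpha\,EN}{4n}. \tag{S4}$$
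We apply (S4) three times.

1. Let $P=Q$ be uniform on $L=\lceil2n/\log n\rceil+1\le3n/\log n$ classes, with no reference exposure. The number of classes absent from the reference sample has mean $L(1-1/L)^n\ge L/\sqrt n\ge2$. Its variance is at most its mean, because the absence indicators are negatively correlated. By Chebyshev's inequality, an absent class exists with probability at least $1/2$. Selecting the first such class gives $EN/n\ge\log n/(6n)$.
2. Take two classes, with $P(u^*)=0$, $Q(u^*)=\eta_1$, and no reference exposure. Then $EN/n=\eta_1$.
3. Take two classes, with $P=Q$ and $P(u^*)=\eta_0$. Expose exactly the reference members of $u^*$. Then $EN/n=\eta_0$.

The minimax risk is thus at least a constant times each of $\log J/J$, $\log n/n$, $\eta_0$, and $\eta_1$. This proves (i).

**Failure of scatter.** If $R$ may be any fixed set of at most $\alpha J$ items, use the first construction with a single block of size $\lfloor\alpha J\rfloor$ and take $R$ to be that block. The two risks for $\tau$ sum to at least $h^2\lfloor\alpha J\rfloor/2$.

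If $\alpha_j=1/2$ is allowed, let every $Z_j$ equal one bit $V$, which is fair under $P$. In scenario $\pm$, the bit has focal mean $1/2\pm h$. On all of $R$, each focal examinee instead gives a common independent answer with mean $1/2\mp h$.

Scenario $+$ with set $R$ produces the same data law as scenario $-$ with set $R^c$, and $R^c$ has the same law as $R$. Under this coupling, the average effects differ by $2h$ on every item. The two normalized risks sum to at least $2h^2$, which proves (iii). $\square$

## S5. Effects, Scores, and Causes

**Proof of Corollary 1.** Note that $\hat{\mathbf T}-\mathbf T=\mathbf Z-\hat{\mathbf Z}$. Multiply this matrix on the left by $\mathbb 1_B^\top/|B|$, or on the right by $\mathbb 1_S/|S|$, and apply (3). $\square$

**Proof of Corollary 2.** Write $\hat\psi_j-\psi_j$ as
$$\frac1{n_1}\sum_iw(\hat\Theta_i)(\hat T_{ij}-T_{ij})+\frac1{n_1}\sum_i\{w(\hat\Theta_i)-w(\Theta_i)\}T_{ij}+\Big\{\frac1{n_1}\sum_iw(\Theta_i)T_{ij}-\psi_j\Big\}.$$
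The mean square of the first term over items is at most $\|\hat{\mathbf Z}-\mathbf Z\|^2/(n_1J)$.

The square of the second term is at most $L^2n_1^{-1}\sum_i(\hat\Theta_i-\Theta_i)^2$. Independence gives $E(J^{-1}\sum_jZ_{ij}-\Theta_i)^2\le1/(4J)$. By Theorem 2, the expected square of the second term is therefore at most $L^2\{C\varepsilon^2+1/(2J)\}$. This term vanishes when $w$ is constant.

Given $R$, the third term is centered and has variance at most $1/n_1$. Both $1/J$ and $1/n_1$ are at most $\varepsilon^2$. $\square$

**Proof of Corollary 3.** An $n_1\times J$ matrix with independent centered entries bounded by $2$ has norm at most $C(\sqrt{n_1}+\sqrt J+u)$ with probability at least $1-2e^{-u^2}$ (Vershynin, 2018, Theorem 4.4.5). Apply this conditionally to $\mathbf T-\Delta$, with $u^2=n_1+J$. Together with (3), it gives $\|\hat{\mathbf T}-\Delta\|\le\nu$ with the stated probability.

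For (a), put $x=\|\hat{\mathbf T}_r-\Delta\|_F$ and $y=\|\Delta_r-\Delta\|_F$. Expand the inequality $\|\hat{\mathbf T}-\hat{\mathbf T}_r\|_F^2\le\|\hat{\mathbf T}-\Delta_r\|_F^2$. Since $\hat{\mathbf T}_r-\Delta_r$ has rank at most $2r$,
$$x^2-y^2\le2\langle\hat{\mathbf T}-\Delta,\hat{\mathbf T}_r-\Delta_r\rangle\le2\sqrt{2r}\,\nu\,(x+y).$$
Thus $x\le y+2\sqrt{2r}\,\nu$. For Lipschitz curves, rounding each $\Theta_i$ to one of $r$ equally spaced midpoints gives $y^2\le n_1J/(4r^2)$. The mean squared error is then at most $C(r^{-2}+r\varepsilon^2)$, which gives the stated rate.

Part (b) follows from Weyl's inequality for singular values.

For (c), we have $y=0$ and hence $x^2\le8r\nu^2$. All but $CrJ\varepsilon^2/(t\sigma)^2$ columns therefore have error at most $t\sigma\sqrt{n_1}/10$. Among these columns, the norm threshold separates zero from nonzero columns correctly. Each nonzero one is estimated within an angle whose sine is at most $\sigma/10$.

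The sine of the angle is a metric on lines. It is therefore at most $\sigma/5$ for two such estimates with the same cause, and at least $4\sigma/5$ for two with different causes. $\square$

## S6. Widespread DIF

**Proof of Theorem 4.** Write $x_-=\max(-x,0)$ and $\xi_j=\mathbb 1\{j\in R\}$. Define
$$W=\sup_{v^\top K_0v\le1}\sum_j(\xi_j-\alpha_j)(v_j)_-\ \ge0.$$
Condition on $\mathbf X_0$, and let $\sigma_1,\dots,\sigma_J$ be independent random signs.

We use the contraction principle, which states that $E\sup_v\sum_j\sigma_jg_j(v_j)\le E\sup_v\sum_j\sigma_jv_j$ for 1-Lipschitz functions $g_j$ vanishing at zero (Ledoux & Talagrand, 1991, proof of Theorem 4.12). Symmetrization and contraction give
$$EW\le2E\sup_v\sum_j\sigma_j\xi_j(v_j)_-\le2E\|K_0^{-1/2}\sigma\|\le2\sqrt{\operatorname{tr}K_0^{-1}}\le2\sqrt{2J}.$$
The last step uses $\operatorname{tr}K_0^{-1}\le J+J/\lambda$ and $\lambda\ge1$.

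Work on the event of Lemma 3. By (C5), $\mathbf Z$ is feasible for Algorithm 2. For $\phi\in[0,1]^{n_1}$, put
$$v(\phi)=(\tilde{\mathbf Z}-\mathbf Z)^\top\phi/n_1.$$
Since $\sqrt\rho$ is a norm and $\|\phi\|^2\le n_1$,
$$v(\phi)^\top K_0v(\phi)\le5\rho(\tilde{\mathbf Z}-\mathbf Z)\le20\rho_0.$$

For $j\notin R$, we have $\tilde Z_{ij}\ge Y_{ij}=Z_{ij}$, so $v_j(\phi)\ge0$. The negative part of $v(\phi)$ is therefore supported on $R$. By the definition of $W$ and homogeneity, for every $\phi$,
$$(1-\alpha)\sum_jv_j(\phi)_-\le W\sqrt{20\rho_0}. \tag{S5}$$

Optimality of $\tilde{\mathbf Z}$ gives $\sum_jv_j(\mathbf 1)\le0$. Since $v(\phi)=v(\mathbf 1)-v(\mathbf 1-\phi)$, it follows that $\sum_jv_j(\phi)\le\sum_jv_j(\mathbf 1-\phi)_-$. Applying (S5) to both $\phi$ and $\mathbf 1-\phi$,
$$\|v(\phi)\|_1=\sum_jv_j(\phi)+2\sum_jv_j(\phi)_-\le\frac{3W\sqrt{20\rho_0}}{1-\alpha}.$$

Divide by $J$, take expectations, and use $\rho_0/J=74\Gamma\delta+2\eta_1$. The loss is always at most one, so the failure event of Lemma 3 contributes at most $5m^{-3}$. $\square$
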